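\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\setlist[enumerate]{label=\textup{(\roman*)},nosep}

\newcommand{\R}{\mathbb R}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\sing}{\mathrm{sing}}

\title{A short proof of the inverse mapping theorem\\ for blow-Nash maps on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a blow-Nash homeomorphism of a real algebraic set $X$ onto itself, with Jacobian locally bounded away from zero. Campesato proved that $f^{-1}$ then has the same two properties.

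We give a short proof of this theorem, for $X$ possibly singular and non-compact. We still count jets with the virtual Poincaré polynomial, but the Denef--Loeser lifting lemma is replaced by an inequality of Łojasiewicz type, and the count reduces to a single identity. Neither the equations of $X$ nor a motivic measure are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

T.-C. Kuo's classification of real singularities \cite{Kuo85} is built on maps which become analytic after blowing up their source. The semialgebraic ones are called \emph{blow-Nash}. On a non-singular algebraic set they coincide, by a theorem of E. Bierstone and P. D. Milman \cite{BM90}, with the semialgebraic \emph{arc-analytic} maps of K. Kurdyka \cite{Kur88}.

The inverse of a blow-Nash homeomorphism need not be blow-Nash, as $x\mapsto x^3$ shows. T.~Fukui, K. Kurdyka and A. Parusiński \cite{FKP10} obtained an inverse mapping theorem for germs of $\R^n$ with Lipschitz inverse, by counting jets. J.-B. Campesato \cite[Theorem 3.5]{Cam16} then proved the following for every real algebraic set $X$: \emph{if a semialgebraic homeomorphism $f:X\to X$ is blow-Nash and satisfies the Jacobian hypothesis, then the same holds for $f^{-1}$.} The Jacobian hypothesis, recalled in Section \ref{sect:main}, is a local lower bound on the Jacobian determinant. These four authors later constructed a real motivic measure and derived a version for two germs of equal measure \cite{CFKP19}.

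The purpose of this paper is to give a simpler proof of Campesato's theorem.

Let $\sigma:M\to X$ be a resolution such that $\tau=f\circ\sigma$ is Nash. We keep the strategy of \cite{FKP10,Cam16}, which is to compare the jets coming from $M$ through $\sigma$ and through $\tau$ by means of the virtual Poincaré polynomial. The simplification lies in two places.

First, both \cite{Cam16} and \cite{CFKP19} rest on a real version \cite[Lemma 4.5]{Cam16} of the key lemma of J. Denef and F. Loeser \cite[Lemma 3.4]{DL99}. That lemma determines the fibers of $\tau$ on jets by lifting arcs from the singular set $X$. This requires a special ideal defining the singular locus, a reduction to complete intersections and an implicit function argument. We lift no arc through $\tau$. We observe instead that the Lipschitz constant of $\tau^{-1}$ grows at most polynomially near the exceptional set, simply because it is semialgebraic. Hence, outside a set of large codimension, two arcs with the same image modulo $t^{2n}$ agree modulo $t^n$. On such arcs Taylor's formula is linear modulo $t^{2n}$, so the fibers are affine spaces.

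Second, we use one set of jets for both maps. The comparison then becomes the single identity \eqref{eq:main}, which gives both conclusions of the theorem. No volume has to be computed, and no stratification of a normal crossing divisor appears.

Besides standard semialgebraic geometry and topology, we quote three results, on which the earlier proofs also depend: resolution of singularities, the theorem of Bierstone and Milman, and the basic properties of the virtual Poincaré polynomial. No result of \cite{FKP10,Cam16,CFKP19} is used, and the ideas borrowed from them are indicated where they occur. Section \ref{sect:prel} collects the tools, Section \ref{sect:main} states the theorem and Section \ref{sect:proof} proves it.

\section{Preliminaries}\label{sect:prel}

We set $\dim\varnothing=\deg0=-\infty$. Homology has coefficients in $\mathbb Z_2$. A non-singular algebraic set is understood to have the same dimension at all its points.

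\subsection{Constructible sets and the virtual Poincaré polynomial}

A \emph{meromorphic arc} in $\R^k$ is a $k$-tuple of real meromorphic germs at $s=0$. A semialgebraic set $A\subset\R^k$ is \emph{constructible} if every meromorphic arc which lies in $A$ for small $s<0$ also lies in $A$ for small $s>0$. These are the $\mathcal{AS}$-sets of \cite{Par04} contained in $\R^k$. They include the Zariski-constructible sets and the compact Nash manifolds, and they are stable under boolean operations and products.

\begin{thm}[\cite{MP03,Par04,Fic05,MP11}]\label{thm:beta}
To each constructible set $A$ one can attach a polynomial $\beta(A)\in\mathbb Z[u]$ so that the following hold.
\begin{enumerate}
\item $\beta(A\sqcup B)=\beta(A)+\beta(B)$ and $\beta(A\times\R)=u\,\beta(A)$.
\item If $A\neq\varnothing$, then $\beta(A)$ has degree $\dim A$ and a positive leading coefficient.
\item If $g:A\to\R^k$ is injective with constructible graph, then $g(A)$ is constructible and $\beta(g(A))=\beta(A)$.
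\item If $A$ is a compact Nash manifold, then $\beta(A)=\sum_i\dim H_i(A)\,u^i$.
\end{enumerate}
\end{thm}

For (iii), see \cite[Theorem 4.5]{Par04} and \cite[Theorem 4.6]{MP11}. A variant of the next lemma is proved with Grassmannians in \cite[\S3.1]{CFKP19}.

\begin{lemma}\label{lem:affine}
Let $\Gamma\subset\R^k\times\R^r$ be a constructible set whose non-empty fibers over $\R^k$ are affine subspaces of dimension $e$. Then its projection $B\subset\R^k$ is constructible and $\beta(\Gamma)=u^e\beta(B)$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. The set
$$L=\{z\in\R^k\times\R^{r-1}:\ (z,0)\in\Gamma\text{ and }(z,1)\in\Gamma\}$$
is constructible. An affine subspace either is a union of lines parallel to the last axis, or meets each such line at most once. So $\Gamma=(L\times\R)\sqcup\Gamma'$, each fiber lies in one of these two pieces, and forgetting the last coordinate maps $\Gamma'$ injectively onto a constructible set $L'$. Thus $\beta(\Gamma)=u\beta(L)+\beta(L')$. The non-empty fibers of $L$ and $L'$ are affine of dimensions $e-1$ and $e$ respectively, and the projections of $L$ and $L'$ partition $B$. The induction hypothesis gives the result.
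\end{proof}

\subsection{Cutting off infinity}

The graph of a Nash map with non-compact source need not be constructible: that of $\sqrt{1+x^2}$ is only half of a hyperbola. We deal with this by restricting to a large ball and taking a double. Related constructions appear in \cite{CF14,FS12}.

Let $M$ be a non-singular algebraic set, $\varphi:M\to\R^N$ a proper Nash map, and $\pi:W\to M$ a regular map from an algebraic set. For $A\subset W$ and $R>0$, put
$$A^\varphi=\{(a,w)\in A\times\R:\ |\varphi(\pi(a))|^2+w^2=R\}.$$
If $M$ is compact and $R$ is large, this is just two copies of $A$. A reader interested only in compact $X$ may therefore skip the next lemma and ignore these superscripts.

\begin{lemma}\label{lem:cut}\leavevmode
\begin{enumerate}
\item Let $P(a,w,y)$ be a polynomial whose coefficients are Nash functions of $\pi(a)$. Then its zero set in $W^\varphi\times\R^k$ is constructible.
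\item Let $A\subset W$ be Zariski-constructible and let $\sigma,\tau:M\to\R^N$ be proper Nash maps. Then $\beta(A^\sigma)=\beta(A^\tau)$ for all large $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consider a meromorphic arc $(a(s),w(s),y(s))$ lying in this zero set for $s<0$. Then $\pi(a(s))$ is meromorphic, and it is bounded for $s<0$ since $\varphi$ is proper. So it is an analytic arc on $M$. All the defining equations are then meromorphic in $s$. They vanish for $s<0$, hence identically.

(ii) Both sets are constructible by (i). We use induction on $r=\dim A$. Say $W\subset\R^k$, and let $V$ be a resolution of the Zariski closure of the graph of $\pi_{|A}$ in $\mathbb P^k_\R\times M$. After removing Zariski-constructible subsets of dimension $<r$, the sets $A$ and $V$ are isomorphic over $M$. By additivity and induction, we may thus assume that $A=W$ is non-singular and that $\pi$ is proper.

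Let $\varphi$ be $\sigma$ or $\tau$. The proper Nash function $\rho=|\varphi\circ\pi|^2$ has finitely many critical values. If $R$ exceeds them all, then $K=\{\rho\le R\}$ is a compact manifold with boundary and a deformation retract of $A$, and $A^\varphi$ is a compact Nash manifold, the double of $K$. The double retracts onto one of its halves, so excision and Lefschetz duality give
$$H_i(A^\varphi)\simeq H_i(K)\oplus H_i(K,\partial K)\simeq H_i(A)\oplus H^{r-i}(A).$$
This does not depend on $\varphi$, and Theorem \ref{thm:beta}(iv) applies.
\end{proof}

\subsection{Geometric setting}\label{sect:geom}

An \emph{arc} is a real analytic germ defined on $(\R,0)$. A map is \emph{arc-analytic} if its composition with every arc is analytic.

Let $X\subset\R^N$ be an algebraic set of dimension $d$, and let $X_\sing$ be the complement of the set of its non-singular points in dimension $d$. By a \emph{resolution} we mean a finite composition $\sigma:M\to X$ of blowings-up with non-singular algebraic centers of dimension $<d$, where $M\subset\R^p$ is non-singular of dimension $d$. Resolutions exist \cite{Hir64}, and they are regular and proper. For each of them there is an algebraic set $Z$, with $X_\sing\subset Z\subset X$, such that $Z$ and $\sigma^{-1}(Z)$ have dimension $<d$ and $\sigma$ is an isomorphism over $X\setminus Z$.

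Every arc $\gamma$ on $X$ not contained in $Z$ lifts to an arc on $M$. Indeed, if $g_0,\dots,g_k$ generate the ideal of a center, then $[g_0(\gamma(t)):\dots:g_k(\gamma(t))]$ extends analytically to $t=0$.

A semialgebraic map $f$ on $X$ is \emph{blow-Nash} if $f\circ\sigma$ is Nash for some resolution $\sigma$.

\begin{thm}[\cite{BM90}]\label{thm:BM}
A semialgebraic arc-analytic map on a non-singular algebraic set is blow-Nash.
\end{thm}

For a smooth map $\varphi$ from a $d$-dimensional submanifold of a Euclidean space to $\R^N$, let $j_\varphi(x)=\|\Lambda^d\mathrm d_x\varphi\|$ be the factor by which $\varphi$ multiplies $d$-dimensional volume at $x$. On $M$, the function $j_\varphi^2$ is the sum of the squares of the $d$-minors of $\mathrm d_x\varphi\circ P_x$, where $P_x$ is the orthogonal projection of $\R^p$ onto $T_xM$. So $j_\varphi^2$ is Nash when $\varphi$ is Nash, and regular when $\varphi$ is regular. For $\varphi$ Nash and $\gamma$ an arc on $M$, put
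$$e_\varphi(\gamma)=\tfrac12\ord_t j_\varphi^2(\gamma(t)).$$
In any chart, this is the least order along $\gamma$ of a $d$-minor of the Jacobian matrix $\Jac_\varphi$. In particular, the condition $e_\varphi(\gamma)=e$ depends only on $\gamma$ modulo $t^{e+1}$.

\subsection{Arcs and jets}

Let $J_r\subset(\R[t]/t^r)^p$ be the set of arcs on $M$ taken modulo $t^r$. Since $M$ is non-singular, $J_r$ is an algebraic set of dimension $rd$, and the fibers of the truncation $J_r\to J_l$ have dimension $(r-l)d$. We regard $J_r$ as a set over $M$ through $\pi(a)=a(0)$.

A Nash function $h$ on $M$ sends $a\in J_r$ to an element $h(a)$ of $\R[t]/t^r$. Extending $h$ to a neighborhood of $M$ and applying Taylor's formula, we see that the coefficients of $h(a)$ are polynomials in $a$ whose coefficients are Nash functions of $a(0)$. They are regular functions of $a$ if $h$ is regular.

The following estimate is classical; compare \cite[Lemma 2.5]{Mus02}.

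\begin{lemma}\label{lem:codim}
Let $q$ be a polynomial whose zero set in $M$ has dimension $<d$. There is $\mu\ge1$ such that, for $1\le m\le r$,
$$\dim\{a\in J_r:\ q(a)\equiv0\bmod t^m\}\le rd+1-m/\mu.$$
Consequently, every jet is represented by an arc $\gamma$ with $q\circ\gamma\neq0$.
\end{lemma}
\begin{proof}
The algebraic sets $\{x\in M:\ord_x(q_{|M})\ge i\}$ decrease with $i$ and have empty intersection. So the order of $q_{|M}$ is everywhere at most some $\mu\ge1$.

Fix the origin $a(0)$, which is a zero of $q$. In suitable Nash coordinates centered there, $q$ is a unit times a Weierstrass polynomial of degree $\le\mu$ in the last variable. Fix also the first $d-1$ components of $a$, viewed as polynomials in $t$. Then $q(a)$ is a unit times a product of at most $\mu$ factors $a_d(t)-\xi_i(t)$, where the $\xi_i$ are fixed complex Puiseux series. If $q(a)\equiv0\bmod t^m$, one of these factors has order $\ge m/\mu$. This leaves finitely many choices for the coefficients of $t^i$ in $a_d$ with $1\le i<m/\mu$, and the estimate follows.

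Finally, the extensions to $J_m$ of a given element of $J_l$ form a set of dimension $(m-l)d$. For large $m$ this exceeds $md+1-m/\mu$, so one of them satisfies $q(a)\neq0$.
\end{proof}

\section{The main theorem}\label{sect:main}

Let $f:X\to X$ be a semialgebraic homeomorphism. Let $U_f$ be the set of points $x$ such that $x,f(x)\notin X_\sing$ and $f$ is a local Nash diffeomorphism at $x$. It is open and its complement in $X$ has dimension $<d$. The function $j_f=|\det\mathrm df|$ is defined on $U_f$, and
\begin{equation}\label{eq:inverse}
U_{f^{-1}}=f(U_f),\qquad 1/j_{f^{-1}}=j_f\circ f^{-1}.
\end{equation}

\begin{lemma}\label{lem:hyp}
Let $\sigma:M\to X$ be a resolution such that $\tau=f\circ\sigma$ is Nash. The following are equivalent:
\begin{enumerate}
\item $1/j_f$ is bounded on every bounded subset of $U_f$;
\item near each point of $M$, we have $j_\sigma\le c\,j_\tau$ for some constant $c$.
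\end{enumerate}
If the Jacobian ideals of $\sigma$ and $\tau$ define simultaneous normal crossing divisors $\sum\nu_iE_i$ and $\sum\tilde\nu_iE_i$, these conditions are also equivalent to:
\begin{enumerate}[start=3]
\item $\nu_i\ge\tilde\nu_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\sigma^{-1}(U_f)$ is dense in $M$ and is mapped onto $U_f$. On it, the chain rule gives
\begin{equation}\label{eq:chain}
j_\tau=(j_f\circ\sigma)\,j_\sigma.
\end{equation}
As $\sigma$ is proper, (i) and (ii) are equivalent. In local coordinates where $E_i=\{x_i=0\}$, the functions $j_\sigma$ and $j_\tau$ are $\prod|x_i|^{\nu_i}$ and $\prod|x_i|^{\tilde\nu_i}$ up to positive continuous factors. So (ii) and (iii) are equivalent.
\end{proof}

\begin{defn}
A blow-Nash homeomorphism $f:X\to X$ satisfies the \emph{Jacobian hypothesis} if these conditions hold.
\end{defn}

Condition (iii) is the definition given in \cite{Cam16}. Condition (i), which does not involve $\sigma$, is the point of view of \cite{CFKP19}.

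\begin{thm}[Main theorem, {\cite[Theorem 3.5]{Cam16}}]\label{thm:main}
Let $X\subset\R^N$ be any algebraic set, and let $f:X\to X$ be a semialgebraic homeomorphism which is blow-Nash and satisfies the Jacobian hypothesis. Then $f^{-1}$ has both of these properties.
\end{thm}

\section{Proof of the main theorem}\label{sect:proof}

We may assume that $d=\dim X\ge1$. Fix a resolution $\sigma:M\to X$ such that $\tau=f\circ\sigma$ is Nash, and let $Z$ be as in Subsection \ref{sect:geom}. \emph{From now on, $\varphi$ stands for either $\sigma$ or $\tau$.} Both maps are proper, and the Jacobian hypothesis gives
\begin{equation}\label{eq:hyp}
e_\tau(\gamma)\le e_\sigma(\gamma)\quad\text{for every arc $\gamma$ on $M$.}
\end{equation}

Since $\tau$ is injective outside $\sigma^{-1}(Z)$, the set $\tau^{-1}(Z)$ has dimension $<d$, and so does $\{j_\tau=0\}$ by the constant rank theorem. Taking a Zariski closure, we find a polynomial $q$ whose zero set in $M$ has dimension $<d$ and contains $\sigma^{-1}(Z)\cup\tau^{-1}(Z)\cup\{j_\tau=0\}$. Then, for $x\in M$,
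\begin{equation}\label{eq:q}
q(x)\neq0\quad\Longrightarrow\quad j_\varphi(x)\neq0,\quad\varphi^{-1}(\varphi(x))=\{x\}\quad\text{and}\quad\varphi(x)\notin Z.
\end{equation}

\subsection{Change of variables}

The next lemma takes the place of the lifting lemma of \cite{DL99,Cam16}.

\begin{lemma}\label{lem:key}
There is an integer $k\ge1$ with the following property. Let $m\ge1$ and $n=km$, and let $\gamma$ be an arc on $M$ with $\ord_tq(\gamma)<m$. Then $e_\varphi(\gamma)<n$ and, for every arc $\eta$ on $M$,
$$\varphi(\eta)\equiv\varphi(\gamma)\bmod t^{2n}\quad\Longrightarrow\quad\eta\equiv\gamma\bmod t^n.$$
\end{lemma}
\begin{proof}
For large $s$, consider the compact set $K_s=\{(x,y)\in M^2:\ |x|,|y|\le s,\ |q(x)|\ge1/s\}$ and put
$$\lambda(s)=\sup\left\{\frac1{j_\varphi(x)}+\frac{|x-y|}{|\varphi(x)-\varphi(y)|}:\ (x,y)\in K_s,\ x\neq y\right\}.$$
By \eqref{eq:q}, the denominators do not vanish. The expression is bounded near each point of $K_s$: off the diagonal by continuity, and on the diagonal because an immersion is locally bi-Lipschitz. So $\lambda(s)$ is finite. Being semialgebraic, $\lambda$ satisfies $\lambda(s)=o(s^k)$ at infinity for some $k\ge1$ \cite[Proposition 2.6.1]{BCR}. We take the same $k$ for $\sigma$ and $\tau$.

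For small $t\neq0$, the pair $(\gamma(t),\eta(t))$ lies in $K_s$ with $s=|t|^{-m}$. Therefore
$$1/j_\varphi(\gamma(t))=o(|t|^{-n})\qquad\text{and}\qquad|\gamma(t)-\eta(t)|\le|t|^{-n}\,|\varphi(\gamma(t))-\varphi(\eta(t))|,$$
which give the two assertions.
\end{proof}

\begin{notation}
Given $m\ge1$, we put $n=km$ and
$$J=J_{2n},\qquad G=\{a\in J:\ q(a)\not\equiv0\bmod t^m\}.$$
For $0\le e'\le e<n$, let $G_{e,e'}$ be the set of jets in $G$ with $e_\sigma=e$ and $e_\tau=e'$. By \eqref{eq:hyp} and Lemma~\ref{lem:key}, these sets partition $G$. Whether a jet belongs to $G_{e,e'}$ depends only on its class modulo $t^n$.
\end{notation}

The Taylor expansion below is that of \cite[Lemma 3.4]{DL99}. Here it has no remainder.

\begin{lemma}\label{lem:fiber}
Let $a\in G_{e,e'}$. The fiber through $a$ of $\varphi:J\to(\R[t]/t^{2n})^N$ is contained in $G_{e,e'}$, and it is an affine subspace of $(\R[t]/t^{2n})^p$ of dimension $e_\varphi(a)$.
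\end{lemma}
\begin{proof}
By Lemma \ref{lem:key}, the jets in this fiber are congruent to $a$ modulo $t^n$, so they lie in $G_{e,e'}$. Let $\psi$ be a local parametrization of $M$ at $a(0)$, and write $a=\psi(c)$ with $c$ an arc in $\R^d$. The jets congruent to $a$ modulo $t^n$ are the $\psi(c+t^nv)$, each for exactly one $v\in(\R[t]/t^n)^d$. Modulo $t^{2n}$,
$$\psi(c+t^nv)=a+t^n\Jac_\psi(c)\,v,\qquad\varphi(\psi(c+t^nv))=\varphi(a)+t^n\Jac_{\varphi\circ\psi}(c)\,v.$$
So the fiber is the image, under an injective affine map, of the kernel of $\Jac_{\varphi\circ\psi}(c)$ acting on $(\R[t]/t^n)^d$. The Smith normal form of this matrix over $\R\{t\}$ has diagonal entries $t^{e_1},\dots,t^{e_d}$ with $\sum e_i=e_\varphi(a)<n$. Hence the kernel has dimension $e_\varphi(a)$.
\end{proof}

\subsection{Comparison of the two images}

Given $m$ and $R$, define $\hat\varphi$ on $J^\varphi$ by $\hat\varphi(a,w)=(\varphi(a),w)$. We compare the two subsets
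$$S=\hat\sigma(G^\sigma)\qquad\text{and}\qquad T=\hat\tau(G^\tau)$$
of the vector space $(\R[t]/t^{2n})^N\times\R$.

\begin{lemma}\label{lem:count}
Fix $m$. For all large $R$,
$$\dim(S\setminus T)\le\dim(J\setminus G),\qquad\text{and}\qquad\dim G_{e,e'}^\tau-e'\le\dim(J\setminus G)\ \text{ whenever }e'<e.$$
\end{lemma}
\begin{proof}
The set $G_{e,e'}$ is defined by the vanishing or non-vanishing of coefficients of $q(a)$, $j_\sigma^2(a)$ and $j_\tau^2(a)$. So $G_{e,e'}^\varphi$ and the graph of $\hat\varphi$ over it are constructible by Lemma \ref{lem:cut}(i). The fiber of $\hat\varphi$ through $(a,w)$ is the product of $\{w\}$ with the fiber of $\varphi$ through $a$. By Lemma \ref{lem:fiber}, the sets $\hat\varphi(G_{e,e'}^\varphi)$ are therefore pairwise disjoint, and Lemma \ref{lem:affine} applies to these graphs. Thus $S$ and $T$ are constructible, and
$$\beta(S)=\sum_{e'\le e}u^{-e}\beta(G_{e,e'}^\sigma),\qquad\beta(T)=\sum_{e'\le e}u^{-e'}\beta(G_{e,e'}^\tau).$$
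For each $e$, the set $\bigcup_{e'}G_{e,e'}=G\cap\{e_\sigma=e\}$ is Zariski-constructible, because $\sigma$ is regular. For large $R$, Lemma \ref{lem:cut}(ii) then allows us to replace the superscript $\sigma$ by $\tau$ in the first sum. Subtracting the two formulas, we get
\begin{equation}\label{eq:main}
\beta(T\setminus S)=\beta(S\setminus T)+\sum_{e'<e}\bigl(u^{-e'}-u^{-e}\bigr)\,\beta(G_{e,e'}^\tau).
\end{equation}
Every non-zero term on the right has a positive leading coefficient. So each term has degree at most $\dim(T\setminus S)$.

It remains to see that $\dim(T\setminus S)\le\dim(J\setminus G)$. If $\gamma$ represents a jet of $G$, then $\tau(\gamma)$ is not contained in $Z$ by \eqref{eq:q}, so it lifts through $\sigma$. Hence $T\subset\hat\sigma(J^\sigma)$, and so $T\setminus S\subset\hat\sigma((J\setminus G)^\sigma)$. Since $(J\setminus G)^\sigma$ projects to $J\setminus G$ with finite fibers, the bound follows.
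\end{proof}

\begin{cor}\label{cor:approx}
Let $\gamma$ be an arc on $M$ with $q\circ\gamma\neq0$. Then:
\begin{enumerate}
\item $e_\sigma(\gamma)=e_\tau(\gamma)$;
\item for every $l$, there is an arc $\eta$ on $M$ such that $\tau(\eta)\equiv\sigma(\gamma)\bmod t^l$.
\end{enumerate}
\end{cor}
\begin{proof}
Put $e=e_\sigma(\gamma)$ and $e'=e_\tau(\gamma)\le e$. We may assume that $l$ exceeds both $e$ and $\ord_tq(\gamma)$. With $\mu$ as in Lemma \ref{lem:codim}, choose $m>\mu(ld+e+1)$. The set
$$C=\{a\in J:\ a\equiv\gamma\bmod t^l\}$$
lies in $G_{e,e'}$ and has dimension $(2n-l)d$. By Lemma \ref{lem:codim} and the choice of $m$,
\begin{equation}\label{eq:big}
\dim C-e>\dim(J\setminus G).
\end{equation}
Take $R$ as in Lemma \ref{lem:count}, and larger than $|\sigma(\gamma(0))|^2$ and $|\tau(\gamma(0))|^2$. Then each of $C^\sigma$ and $C^\tau$ consists of two copies of $C$.

We have $\dim G_{e,e'}^\tau-e'\ge\dim C-e$, so \eqref{eq:big} and Lemma \ref{lem:count} force $e'=e$. By Lemma \ref{lem:fiber}, the subset $\hat\sigma(C^\sigma)$ of $S$ has dimension at least $\dim C-e$, so \eqref{eq:big} and Lemma \ref{lem:count} force it to meet $T$. This gives $a\in C$ and $b\in G$ with $\tau(b)=\sigma(a)$. Any arc $\eta$ representing $b$ satisfies (ii).
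\end{proof}

We conclude with the argument by Hölder continuity and Puiseux expansions that is also used in \cite{Cam16}.

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
We first show that $F=f^{-1}\circ\sigma$ is arc-analytic. Let $\gamma$ be any arc on $M$. By the Łojasiewicz inequality \cite[Corollary 2.6.7]{BCR}, $f^{-1}$ is Hölder of some exponent $\alpha>0$ near $\sigma(\gamma(0))$. Let $l\ge1$. By Lemma \ref{lem:codim}, $\gamma$ is congruent modulo $t^l$ to an arc on which $q$ is not identically zero. So Corollary \ref{cor:approx}(ii) provides an arc $\eta$ with $\tau(\eta)\equiv\sigma(\gamma)\bmod t^l$. Applying $f^{-1}$, we obtain
$$F(\gamma(t))=\sigma(\eta(t))+O(|t|^{\alpha l})$$
for $t$ of either sign. Thus $F\circ\gamma$ is approximated to arbitrarily high order by analytic germs. On the other hand, $F\circ\gamma$ is continuous with semianalytic graph, so it has a convergent Puiseux expansion on each side of $0$. The approximations show that these two expansions have only integer exponents and are the same power series in $t$. Hence $F\circ\gamma$ is analytic.

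By Theorem \ref{thm:BM}, there is a resolution $\sigma':M'\to M$ such that $f^{-1}\circ\sigma\circ\sigma'$ is Nash. So $f^{-1}$ is blow-Nash.

Finally, $j_\tau/j_\sigma$ is bounded on every bounded subset of $\{q\neq0\}$. Otherwise the curve selection lemma \cite[Proposition 8.1.13]{BCR} would give an arc $\gamma$ on $M$, with $q\circ\gamma\neq0$, along which $j_\sigma/j_\tau$ tends to $0$, contradicting Corollary \ref{cor:approx}(i). Since $\sigma$ is proper and $\{q\neq0\}$ is dense in $M$, it follows from \eqref{eq:chain} that $j_f$ is bounded on every bounded subset of $U_f$. As $f^{-1}$ maps bounded sets to bounded sets, \eqref{eq:inverse} shows that $f^{-1}$ satisfies condition (i) of Lemma \ref{lem:hyp}, which is the Jacobian hypothesis.
\end{proof}

\end{document}
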